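\documentclass[11pt]{article}
\usepackage{amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sort}{\mathrm{sort}}
\newcommand{\pool}{\mathcal{H}}
\newcommand{\file}{\mathcal{S}}

\begin{document}

\title{A Short Proof for Dynamic Breadth-First Search\\ in External Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Meyer (STACS 2008) showed that the BFS levels of a sparse undirected graph on $n$
vertices can be maintained under $\Theta(n)$ edge insertions, or $\Theta(n)$ edge
deletions, with $O(n/B^{2/3}+\sort(n)\log B)$ amortized I/Os per update, with high
probability. We give a short, self-contained proof. It uses one search per update,
one fixed cluster size and one charging argument, for insertions and deletions
alike. The algorithm is deterministic, and the bound improves to
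$O(n/B^{2/3}+\sort(n))$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an undirected graph with $n$ vertices and a source $s$. The
\emph{level} of a vertex is its distance from $s$, and breadth-first search (BFS)
computes all levels. In the dynamic problem the edge set changes online, one edge
at a time, and all levels must be reported after every change. We consider
\emph{monotone} sequences of updates, which consist only of insertions or only of
deletions. The graph is sparse: it has $O(n)$ edges at all times.

\subsection{Computation model}
\label{model}

We work in the external-memory model of Aggarwal and Vitter~\cite{AV}. Internal
memory holds $M$ records, and one I/O moves a block of $B$ consecutive records to
or from disk. As usual, $n>M$ and $M/B$ is at least a suitable constant. The only
result we use without proof is that $O(n)$ records can be sorted with
$O(\sort(n))$ I/Os, where $\sort(n)=(n/B)\log_{M/B}(n/B)$~\cite{AV}.

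A graph may have $\Theta(n)$ levels, so we cannot afford even one I/O per level.
We therefore keep a block-sized buffer in memory for each of the constantly many
files in use. A working file of at most $B$ records then costs no I/O, and a
sequential pass can be paused and resumed for free. Hence scanning $x$ records
costs $O(x/B)$ I/Os without an additive constant, and sorting any number of
working files of total size $O(n)$, one after another, costs $O(\sort(n))$ I/Os.

\subsection{Results}

Meyer~\cite{Meyer} proved an amortized bound of $O(n/B^{2/3}+\sort(n)\log B)$ I/Os
per update, with high probability, for monotone sequences of length $\Theta(n)$.
We prove the deterministic bound $O(n/B^{2/3}+\sort(n))$ for the same problem
(Theorem~\ref{main}).

The framework is Meyer's. Adjacency lists are prefetched into a time-stamped pool
according to their old levels, and a list that is missing when needed is fetched
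together with a whole cluster. A miss shows that every vertex of that cluster has
changed its level substantially. The total change of levels is $O(n^2)$, a fact
whose use in amortization goes back to Even and Shiloach~\cite{ES}.

In~\cite{Meyer}, an update first runs a connected-components algorithm to decide
which of two procedures applies. The main procedure makes up to $O(\log B)$
attempts. Each attempt doubles the parameters, builds a new random clustering from
an Euler tour, and is abandoned if it exceeds a budget of fetches. The analysis
classifies updates by their number of attempts, bounds the size of each class by a
Chernoff bound, and sums over the classes.

Our main observation is that one can charge \emph{individual fetches} instead of
classifying updates. If clusters have at least $\alpha$ vertices and a miss means
that each of them moved by $\alpha$ levels, then a fetch is paid for by $\alpha^2$
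units of level change. So the whole sequence causes $O(n^2/\alpha^2)$ fetches,
however they are spread over the updates. We can fix $\alpha\approx B^{1/3}$ once,
and the budgets, restarts and classes of updates disappear. Moreover, the old BFS
tree can be cut greedily into suitable clusters. This removes the
connected-components and spanning-tree algorithms, the Euler tour and all
probability.

Beckmann, Meyer and Veith~\cite{BMV} have already replaced the random clustering
by a deterministic one, using a hierarchy that supplies clusters of varying sizes
during an update. Thus derandomization as such is not new. Our point is that a
single size suffices, and that the proof then takes three short lemmas.

\subsection{Organization of the paper}

Section~\ref{static} recalls static BFS, and Section~\ref{clusters} constructs the
clusters. The algorithm is stated in Section~\ref{algorithm} and analyzed in
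Section~\ref{analysis}. Sections~\ref{extensions} and~\ref{conclusions} contain
extensions and closing remarks.

\section{Review of Static BFS}
\label{static}

\noindent\textbf{Level by level.}
Let $L(t)$ be the set of vertices of level $t$, so that $L(-1)=\emptyset$ and
$L(0)=\{s\}$. In an undirected graph, the set $N(L(t))$ of neighbors of $L(t)$
contains $L(t+1)$ and lies within levels $t-1$, $t$ and $t+1$. Therefore
\begin{equation}
\label{recurrence}
L(t+1)=N(L(t))\setminus\bigl(L(t)\cup L(t-1)\bigr).
\end{equation}
Munagala and Ranade~\cite{MR} evaluate \eqref{recurrence} by sorting the entries
of the adjacency lists of $L(t)$, dropping duplicates, and scanning the result
alongside the sorted sets $L(t)$ and $L(t-1)$. Over all $t$ this costs
$O(\sort(n))$ I/Os, \emph{apart from the cost of obtaining the lists}. With one
random access per list, the total is $O(n+\sort(n))$.

\medskip
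\noindent\textbf{Clusters and a pool.}
Mehlhorn and Meyer~\cite{MM} save random accesses by storing the lists of nearby
vertices together. When the search first reaches such a cluster, all its lists are
copied into a pool, which is scanned at every level. They do not wait there long,
because nearby vertices have similar levels. This leads to
$O(n/\sqrt B+\sort(n))$ I/Os. We use the idea but not the bound.

\section{Preprocessing}
\label{clusters}

\subsection{Earlier clusterings}

Cutting an Euler tour of a spanning tree into short pieces~\cite{MM} gives
clusters of small diameter. However, the tour revisits vertices, and a piece may
be left with very few vertices of its own. Meyer~\cite{Meyer} assigns vertices to
pieces at random to obtain a lower bound on the expected size. We need a lower
bound on the size too, but no upper bound. For this the familiar bottom-up greedy
method of tree partitioning is enough (compare~\cite{KM,PS}). It is easy to run in
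external memory because the levels of our tree are known.

\subsection{Greedy clustering for dynamic BFS}

Fix an integer $\alpha$ with $1\le\alpha\le\sqrt B$; note that $\alpha^2\le n$.
Consider one insertion or deletion. Let $G$ and $G'$ be the graphs before and
after it, and let $d$ and $d'$ be their level functions. \emph{A vertex that
cannot be reached from $s$ is given level $2n$.} Call an edge \emph{common} if it
belongs to both $G$ and $G'$. Along a common edge, each of $d$ and $d'$ changes by
at most one. This includes unreachable vertices, since in either graph the two
endpoints are both reachable or both unreachable.

\begin{lemma}
\label{partition}
Given $G$, $d$ and the update, $O(\sort(n))$ I/Os suffice to partition $V$ into
clusters, each with a designated center, such that:
\begin{enumerate}
\item[(a)] every vertex is joined to the center of its cluster by a path of fewer
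than $\alpha$ common edges;
\item[(b)] with at most two exceptions, every cluster has at least $\alpha$
vertices or consists of a single vertex that is unreachable in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every vertex $v$ that has a common edge to some $u$ with $d(u)=d(v)-1$ chooses one
such $u$ as its parent. This defines a rooted forest, in which the vertices
unreachable in $G$ are isolated. There are at most two other roots: $s$ and the
deeper endpoint of a deleted edge. From the leaves upward, define
\[
w(v)=1+\sum_{\substack{u\text{ child of }v\\ w(u)<\alpha}} w(u).
\]
Call $v$ a center if it is a root or $w(v)\ge\alpha$. Cut the edge from each
non-root center to its parent, and take the resulting trees as the clusters.

By induction, $w(v)$ is the number of descendants of $v$ in its own cluster,
including $v$. So a cluster whose center is not a root has at least $\alpha$
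vertices, which gives (b). If $v_0,\dots,v_j$ is the path from a non-center $v_0$
up to its center $v_j$, then $j\le w(v_{j-1})<\alpha$, which gives (a).

To find the parents, attach to each edge the levels of its endpoints, using
constantly many sorts and scans. Then sort the vertices by level and sweep from
the deepest level upward. Sorting one level by parent and scanning it alongside
the level above, sorted by vertex, yields the values $w$ of the latter. A second
sweep, downward, passes the name of the center from parent to child in the same
way. (These sweeps are a simple case of time-forward processing~\cite{Chiang}.)
Every level is sorted and scanned $O(1)$ times, for $O(\sort(n))$ I/Os in total.
\end{proof}

By (a), any two vertices $u,v$ of a cluster with center $c$ satisfy
\begin{equation}
\label{close}
|d(u)-d(c)|<\alpha
\qquad\text{and}\qquad
|d'(u)-d'(v)|<2\alpha .
\end{equation}

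\section{The Dynamic Algorithm}
\label{algorithm}

Between updates we store only the edges and the current levels. The initial levels
are computed with $O(n+\sort(n))$ I/Os as in Section~\ref{static}. Every update,
whether or not it changes the set of reachable vertices, is handled as follows.

\medskip
\noindent\textbf{Laying out the graph.}
Compute the clusters of Lemma~\ref{partition}. The search will proceed in rounds
$t=0,1,\dots$, and a cluster with center $c$ is \emph{due} in round
$\max\{0,\,d(c)-4\alpha\}$. Write the adjacency lists of $G'$ to a file $\file$,
cluster by cluster, in order of due round. A list consists of a header record and
one record per neighbor. Label every occurrence of a vertex with the due round of
its cluster and the position of that cluster in $\file$. All this takes constantly
many sorts and scans.

\medskip
\noindent\textbf{The pool.}
The pool $\pool$ is a file of adjacency lists, sorted by vertex and initially
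empty. To \emph{load} some clusters in round $t$, we copy their lists from
$\file$, stamp the copied records with $t$, sort them, and merge them into
$\pool$. The pool may hold two copies of a list; this does no harm.

\medskip
\noindent\textbf{The search.}
Start with $L(-1)=\emptyset$ and $L(0)=\{s\}$. For $t=0,1,\dots$, as long as
$L(t)\neq\emptyset$, perform round $t$:
\begin{enumerate}
\item Load the clusters due in round $t$. They come next in a single sequential
pass over $\file$.
\item Scan $L(t)$ alongside $\pool$ to find the vertices of $L(t)$ whose lists are
absent. Sort their cluster positions, drop duplicates, and load these clusters
using one random access each. We call such an access a \emph{fetch}.
\item Copy the lists of $L(t)$ out of $\pool$ in a scan, and compute $L(t+1)$
by~\eqref{recurrence}.
\item Remove from $\pool$ all records with stamp $t-8\alpha$.
\end{enumerate}
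Finally, output the sets $L(t)$ and give level $2n$ to all remaining vertices.
After Step~2 the pool contains the list of every vertex of $L(t)$. Hence,
by~\eqref{recurrence}, the algorithm computes $d'$ correctly.

\begin{lemma}
\label{cost}
No cluster is fetched twice during one update. An update with $f$ fetches costs
$O(f+\alpha n/B+\sort(n))$ I/Os.
\end{lemma}

\begin{proof}
A cluster fetched in round $t$ contains a vertex of new level $t$, and it stays in
the pool through round $t+8\alpha$. By~\eqref{close}, all its vertices have been
visited by then, so it is not fetched again.

Thus every list is loaded at most twice, once in Step~1 and once in Step~2, and
$O(n)$ records are loaded in all. Reading them costs $O(f+n/B)$ I/Os, and sorting
them costs $O(\sort(n))$. Each stays in the pool for at most $8\alpha+1$ rounds,
and the pool is scanned $O(1)$ times per round, so these scans cost
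$O(\alpha n/B)$ I/Os. The layout, the output, and the sorts and scans of the sets
$L(t)$ and their lists cost another $O(\sort(n))$.
\end{proof}

\section{Analysis}
\label{analysis}

It remains to count the fetches.

\begin{lemma}
\label{charge}
The number $f$ of fetches in an update satisfies
\[
f\le 2+\frac{1}{\alpha^2}\sum_{u\in V}|d'(u)-d(u)|.
\]
\end{lemma}

\begin{proof}
Suppose that a cluster $C$ with center $c$ is fetched in round $t$, so that some
$v\in C$ has $d'(v)=t$. The copy of $C$ loaded by Step~1 is available in every
round that is within $4\alpha$ of $d(c)$. Since a fetch was needed,
$|d'(v)-d(c)|>4\alpha$. By~\eqref{close}, every $u\in C$ now satisfies
\[
|d'(u)-d(u)|\ \ge\ |d'(v)-d(c)|-|d'(u)-d'(v)|-|d(u)-d(c)|
\ >\ 4\alpha-2\alpha-\alpha\ =\ \alpha .
\]
If $|C|\ge\alpha$, then $C$ contributes at least $\alpha^2$ to the sum. If
$C=\{v\}$ with $v$ unreachable in $G$, it contributes $2n-t>n\ge\alpha^2$. By
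Lemma~\ref{partition}(b), at most two clusters are of neither kind. The claim
follows because clusters are disjoint and none is fetched twice.
\end{proof}

Summing over the updates gives the result.

\begin{theorem}
\label{main}
Let an undirected graph with $n$ vertices and $O(n)$ edges undergo an online
sequence of $\Theta(n)$ edge insertions, or of $\Theta(n)$ edge deletions. A
deterministic algorithm outputs the BFS levels after every update using
$O(n/B^{2/3}+\sort(n))$ amortized I/Os per update.
\end{theorem}

\begin{proof}
Let there be $k$ updates. The level of a vertex stays between $0$ and $2n$, never
rises under insertions, and never falls under deletions. So it changes by at most
$2n$ over the whole sequence. By Lemma~\ref{charge}, there are at most
$2k+2n^2/\alpha^2$ fetches altogether. By Lemma~\ref{cost}, the total number of
I/Os is
\begin{equation}
\label{total}
O\!\left(\frac{n^2}{\alpha^2}+k\cdot\frac{\alpha n}{B}+k\cdot\sort(n)\right).
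\end{equation}
This also covers the initial search, since $n\le n^2/\alpha^2$. Take
$\alpha=\lfloor B^{1/3}\rfloor$ and divide by $k=\Theta(n)$.
\end{proof}

\section{Extensions}
\label{extensions}

The bound~\eqref{total} also applies to shorter monotone sequences. If their
length $k$ is known in advance and $n/\sqrt B\le k\le n$, then
$\alpha=\lfloor(nB/k)^{1/3}\rfloor$ is admissible. The amortized cost becomes
\[
O\!\left((n/k)^{1/3}\cdot n/B^{2/3}+\sort(n)\right),
\]
whose first term is $o(n/\sqrt B)$ as soon as $k=\omega(n/\sqrt B)$.

The three lemmas do not use monotonicity. For any mixture of $k\ge1$ insertions
and deletions that keeps the graph sparse, the first term of~\eqref{total} is
replaced by $n+D/\alpha^2$, where $D$ is the sum of all absolute level changes.
In either setting, a BFS tree can be reported after each update with another
$O(\sort(n))$ I/Os, by choosing parents as in Lemma~\ref{partition}.

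\section{Conclusions}
\label{conclusions}

The $n/B^{2/3}$ bound comes from balancing two costs per update: $\alpha n/B$ I/Os
for scanning the pool, and an amortized $n/\alpha^2$ I/Os for fetching clusters.
The doubling scheme of~\cite{Meyer} has a further benefit that is not part of the
amortized theorem: it keeps each update inside the component of $s$ close to the
static cost. We make no such claim for a fixed $\alpha$. Our argument also gives
no improvement for worst-case mixed sequences, where levels can oscillate and $D$
can be of order $kn^2$.

\begin{thebibliography}{9}

\bibitem{AV}
A.~Aggarwal and J.~S. Vitter.
The input/output complexity of sorting and related problems.
\emph{Communications of the ACM}, 31(9):1116--1127, 1988.

\bibitem{BMV}
A.~Beckmann, U.~Meyer, and D.~Veith.
An implementation of I/O-efficient dynamic breadth-first search using
level-aligned hierarchical clustering.
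In \emph{Proc. 21st ESA}, LNCS 8125. Springer, 2013.

\bibitem{Chiang}
Y.-J. Chiang, M.~T. Goodrich, E.~F. Grove, R.~Tamassia, D.~E. Vengroff, and
J.~S. Vitter.
External-memory graph algorithms.
In \emph{Proc. 6th SODA}, pages 139--149, 1995.

\bibitem{ES}
S.~Even and Y.~Shiloach.
An on-line edge-deletion problem.
\emph{Journal of the ACM}, 28(1):1--4, 1981.

\bibitem{KM}
S.~Kundu and J.~Misra.
A linear tree partitioning algorithm.
\emph{SIAM Journal on Computing}, 6(1):151--154, 1977.

\bibitem{MM}
K.~Mehlhorn and U.~Meyer.
External-memory breadth-first search with sublinear I/O.
In \emph{Proc. 10th ESA}, LNCS 2461, pages 723--735. Springer, 2002.

\bibitem{Meyer}
U.~Meyer.
On dynamic breadth-first search in external-memory.
In \emph{Proc. 25th STACS}, LIPIcs 1, pages 551--560, 2008. arXiv:0802.2847.

\bibitem{MR}
K.~Munagala and A.~Ranade.
I/O-complexity of graph algorithms.
In \emph{Proc. 10th SODA}, pages 687--694, 1999.

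\bibitem{PS}
Y.~Perl and S.~R. Schach.
Max-min tree partitioning.
\emph{Journal of the ACM}, 28(1):5--15, 1981.

\end{thebibliography}

\end{document}
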